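\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Yr}{\mathcal{Y}_{\mathrm{reg}}}

\begin{document}

\title[Absence of bunching]{Absence of bunching and regularity in weak optimal transport with unnormalized kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximum principle for weak optimal transport with unnormalized kernels and conical costs. It gives a condition on the data under which the optimal kernel is unique and is induced by a map. This is a counterpart of Caffarelli's contraction theorem. In the labor market model of Chon\'e and Kramarz, it says that each firm hires a single type of worker. We make the condition explicit for CES technologies with any number of skills. The same method shows that the dual optimizer is locally $C^{1,1}$ on an open set of full measure when the target density is bounded. No condition of Ma--Trudinger--Wang type is needed, and the source may have larger dimension than the target.
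\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the structure of the solutions to the transport problem studied by Chon\'e, Gozlan and Kramarz in \cite{CGK23}, a variant of the weak optimal transport problem of \cite{GRST17}.

Let $\mu$ and $\nu$ be probability measures on compact spaces $\X$ and $\Y\subset\R^d$. Denote by $\mathcal{Q}(\mu,\nu)$ the set of kernels $q=(q^x)_{x\in\X}$ of finite nonnegative measures on $\Y$ such that $\int q^x\,\mu(dx)=\nu$. Given a function $F(x,z)$ which is convex in $z$, the \emph{conical} transport problem is
\begin{equation}\label{eq:TP}
\inf_{q\in\mathcal{Q}(\mu,\nu)}\int F\Big(x,\int y\,q^x(dy)\Big)\,\mu(dx).
\end{equation}
In the economic model of \cite{CK21}, $x$ is a firm, $y$ is the skill profile of a worker and $q^x$ is the staff of the firm. The output $-F(x,z)$ depends only on the sum $z$ of the skills of the staff. It is proved in \cite{CGK23} that the dual problem is solved by a convex positively $1$-homogeneous function $\varphi$, the \emph{wage}.

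Two different situations can occur. A firm may hire only workers of the profile it needs: we then speak of \emph{pure sorting}. It may also obtain this profile by mixing different workers, whose profiles then lie in a region where the wage is linear. This is called \emph{bunching}, and it is the reason why \eqref{eq:TP} can have many solutions. The results of \cite{CGK23} describe the aggregate $\int y\,q^x(dy)$. They leave open when bunching occurs and how regular the wage is.

For the quadratic barycentric cost with probability kernels, the first question is a famous one in disguise. By \cite{GJ20}, absence of bunching amounts to the Brenier map being a contraction. Caffarelli's theorem \cite{Caf00} is therefore a sufficient condition for it, and \cite{FGP20} gives a proof of that theorem from this point of view.

Our main result, Theorem \ref{thm:main}, is a theorem of this kind for \eqref{eq:TP}. It involves only the behavior of the firms under \emph{linear} wages $\langle p,\,\cdot\,\rangle$, which can be computed from the data. Let $\rho(y,p)$ be the density of the demand for the profile $y$ at the prices $p$, and let $W(y,p)$ be the substitution matrix of the firms that demand it. Suppose that $\nu$ has density $f$ and that, for every $p$,
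\[
y\mapsto W(y,p)\ \text{ is concave}\qquad\text{and}\qquad y\mapsto\frac{\rho(y,p)\det W(y,p)}{f(y)}\ \text{ is log-convex}.
\]
Then sorting is pure and the optimal kernel is unique. We may first add a multiple of $yy^\top$ to $W$. Firms may also differ along arbitrarily many further dimensions, in which case the condition is imposed on each class of firms.

For the CES technologies
\[
-F=\frac{\theta}{\eta}\Big(\sum_{i=1}^d\alpha_iz_i^\sigma\Big)^{\eta/\sigma},\qquad 0<\eta\leq\sigma<1,
\]
the modified matrix $W$ is linear in $y$. Suppose that the weights $\alpha$ follow a Dirichlet law of parameter $a$, and that the profiles fill a compact convex subset of the open simplex. We show in Theorem \ref{thm:CES} that there is no bunching as soon as
\[
f(y)\prod_{i=1}^dy_i^{-(1-\sigma)a_i}\quad\text{is log-concave}.
\]
Here the Dirichlet weight plays the part of the Gaussian density in Caffarelli's theorem.

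Our second result, Theorem \ref{thm:reg}, holds with or without bunching. For every smooth technology satisfying a twist condition, the wage is locally $C^{1,1}$ on an open set of full measure, provided $\nu$ has a bounded density. By contrast, the regularity theory of classical transport potentials requires the condition of \cite{MTW05}, see \cite{Loe09}. The $C^{1,1}$ estimate of \cite{MRZ23} for screening problems also assumes a curvature condition.

Both results follow from one inequality, Proposition \ref{prop:comparison}. Along a flat part of a convex function, the inverse of the Hessian is concave. This observation is due to Alvarez, Lasry and Lions \cite{ALL97}. Suitable functions of $D^2\varphi$ are therefore convex on the sets where bunching takes place, and Jensen's inequality for the optimal kernel applies to them. Testing the convex order against a function built from the solution is in the spirit of \cite{FGP20}. Related convexity conditions appear in the Christoffel--Minkowski problem \cite{GM03}. The recent preprint \cite{VT26} treats that problem through weak solutions and a concavity property of curvature.

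Our answer is only a partial one. The condition of Theorem \ref{thm:main} is sufficient, and we do not claim that it is necessary. We do not describe the bunching region when the condition fails, and we prove no regularity up to the boundary.

Section \ref{sec:1} contains the assumptions. In Section \ref{sec:2}, we compute the law of the average profile of the staff and prove the comparison inequality. Section \ref{sec:3} deals with regularity and Section \ref{sec:4} with bunching. A technical lemma is proved in the Appendix.

\section{Conical transport problems and their equilibria}\label{sec:1}

\subsection{Framework}
Let $d\geq2$, $\ell(z)=z_1+\dots+z_d$, $H=\{\ell=1\}$ and $H_0=\{\ell=0\}$. We write $dy$ for the Lebesgue measure on $H$ and $B(y,r)$ for the closed balls of $H$. Throughout the paper:
\begin{itemize}
\item $\nu=v(y)\,dy$ is a compactly supported probability measure on $H$. We denote by $\Y$ the convex hull of its support, by $\Y^\circ$ the interior of $\Y$ in $H$, and we set $\Z=\R_+\Y$.
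\item $\X=\overline{O}\times\Omega$, where $O\subset\R^{d-1}$ is bounded and open and $\Omega$ is compact and metrizable. We write $x=(\alpha,\omega)$. The probability measure $\mu$ is carried by $O\times\Omega$ and equals $m(\alpha,\omega)\,d\alpha\,\lambda(d\omega)$. Here $\lambda$ is a probability measure and $m$ is positive and continuous on $O\times\Omega$.
\item $F:\X\times\Z\to\R$ is lower semicontinuous and convex in $z$, and satisfies the following two assumptions.
\end{itemize}

\smallskip
\noindent\textbf{(S)} There is an open convex cone $\mathcal{U}$, with $\Z\setminus\{0\}\subset\mathcal{U}\subset\{\ell>0\}$, such that $F$ extends to $O\times\Omega\times\mathcal{U}$ as a $C^2$ function of $(\alpha,z)$. This extension and its derivatives of order at most $2$ are jointly continuous, and $D_z^2F$ is positive definite.

\smallskip
\noindent\textbf{(T)} There is an open set $\cP\subset\R^d$ such that, for all $y\in\mathcal{U}\cap H$ and $\omega\in\Omega$, the map
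\[
(\alpha,N)\mapsto-\nabla_zF(\alpha,\omega,Ny)
\]
is a $C^1$ diffeomorphism from $O\times(0,\infty)$ onto $\cP$.
\smallskip

Thus, at any prices $p\in\cP$, each profile $y$ is demanded by exactly one firm of each class $\omega$.

For $q\in\mathcal{Q}(\mu,\nu)$, the aggregate skill, the size and the average profile of the firm $x$ are
\[
S(x)=\int y\,q^x(dy),\qquad N(x)=q^x(\Y),\qquad T(x)=\frac{S(x)}{N(x)}\quad(\text{if }N(x)>0).
\]

\begin{defi}
An \emph{equilibrium} consists of a kernel $q\in\mathcal{Q}(\mu,\nu)$ and a $\nu$-integrable, lower semicontinuous, convex, positively $1$-homogeneous function $\varphi:\Z\to\R\cup\{+\infty\}$ such that, for $\mu$ almost all $x$,
\begin{equation}\label{eq:equil}
S(x)\text{ minimizes }\varphi+F(x,\cdot\,)\text{ on }\Z\qquad\text{and}\qquad\int\varphi\,dq^x=\varphi(S(x)).
\end{equation}
\end{defi}

Any minimizer of \eqref{eq:TP} with finite cost forms an equilibrium with any dual optimizer. Indeed, the duality gap is the integral of the two nonnegative defects in \eqref{eq:equil}; see \cite[Theorem 5.6]{CGK23} and its proof.

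Existence is given by \cite[Theorem 5.3]{CGK23} under the following conditions: $F$ is continuous and nonpositive; it is a countable supremum of affine functions of $z$ with coefficients continuous in $x$; and, as $t\to\infty$, $F(x,ty)/t\to0$ and $\sup_{\X\times\Y}F(x,ty)\to-\infty$. In that case \eqref{eq:TP} and its dual are both attained and have the same value.

From now on we fix an equilibrium $(q,\varphi)$. We denote by $\bar\nu$ the image of the probability measure $N\mu$ under $T$. Since
\[
\int|y|^2\,d\nu-\int|y|^2\,d\bar\nu=\iint|y-T(x)|^2\,q^x(dy)\,\mu(dx),
\]
we have the equivalence
\begin{equation}\label{eq:pure}
\bar\nu=\nu\quad\Longleftrightarrow\quad q^x=N(x)\,\delta_{T(x)}\ \text{ for $\mu$ almost all }x.
\end{equation}
This is what we mean by pure sorting.

\subsection{Demand at linear prices}
Let $\alpha=\xi(y,p,\omega)$ and $N=n(y,p,\omega)$ be the solution of
\begin{equation}\label{eq:foc}
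p=-\nabla_zF(\alpha,\omega,Ny).
\end{equation}
By the implicit function theorem, $\xi$ and $n$ are $C^1$ in $(y,p)$. They are jointly continuous, and so are their derivatives. We define the density of demand and the substitution matrix by
\[
\rho(y,p,\omega)=n\,m(\xi,\omega)\,|\det D_y\xi|,\qquad W(y,p,\omega)=\big(n\,D_z^2F(\xi,\omega,ny)\big)^{-1}.
\]

\begin{lem}\label{lem:det}
The map $D_y\xi:H_0\to\R^{d-1}$ is invertible, so that $\rho>0$. Let $A$ be a positive semidefinite $d\times d$ matrix with $Ay=0$. Then the linear map $Jw=D_y\xi\,w+D_p\xi\,Aw$, $w\in H_0$, satisfies
\[
|\det J|=|\det D_y\xi|\,\det(I+WA)>0.
\]
\end{lem}
\proof
Differentiate \eqref{eq:foc} in a direction $(w,\pi)\in H_0\times\R^d$ and multiply by $W$. This gives
\[
w+W\pi\equiv-W\,D^2_{z\alpha}F\,\big(D_y\xi\,w+D_p\xi\,\pi\big)\pmod{\R y}.
\]
Identify $H_0$ with $\R^d/\R y$. The choice $\pi=0$ shows that $D_y\xi$ is invertible, with inverse $-WD^2_{z\alpha}F$. The choice $\pi=Aw$ then gives $J=D_y\xi\circ(I+WA)$ on this quotient. The matrix $I+WA$ fixes $y$, so its determinant on the quotient equals its determinant on $\R^d$. Finally, the eigenvalues of $WA$ are nonnegative.
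\endproof

The set $\{y\in\Y:\varphi(y)<\infty\}$ is convex and has full $\nu$ measure, so it contains $\Y^\circ$. Hence $\varphi$ is finite on the interior of $\Z$. Subdifferentials and Hessians of $\varphi$ are always taken in $\R^d$.

The next lemma says that the choice of a firm depends regularly on its type. Its proof is given in the Appendix.

\begin{lem}\label{lem:local}
Let $\Gamma$ be a compact set of pairs $(y,p)$ with $y\in\Y^\circ$ and $p\in\partial\varphi(y)\cap\cP$. There exist $\ep,L>0$ such that the following holds for all $(y,p)\in\Gamma$ and $\omega\in\Omega$. The ball of center $\alpha_0=\xi(y,p,\omega)$ and radius $\ep$ is contained in $O$. For $\alpha$ in this ball, $\varphi+F(\alpha,\omega,\cdot\,)$ has a unique minimizer $z(\alpha)$ on $\Z$, which is an interior point. Moreover:
\begin{itemize}
\item[$(i)$] $z(\alpha_0)=n(y,p,\omega)\,y$;
\item[$(ii)$] the maps $z(\alpha)$, $z(\alpha)/\ell(z(\alpha))$ and $\nabla_zF(\alpha,\omega,z(\alpha))$ are $L$-Lipschitz on the ball;
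\item[$(iii)$] $\ell(z(\alpha))\,m(\alpha,\omega)\geq1/L$ on the ball.
\end{itemize}
\end{lem}

By \eqref{eq:equil}, $S(\alpha,\omega)=z(\alpha)$ almost everywhere on such balls.

\section{The law of the average profile}\label{sec:2}

\subsection{Curvature of the wage along its flat parts}
For $y\in\Y^\circ$, let $\cR(y)$ be the set of positive definite $d\times d$ matrices $R$ such that
\[
\varphi(y+w)+\varphi(y-w)-2\varphi(y)\leq\langle R^{-1}w,w\rangle\qquad\text{for all small enough }w\in\R^d.
\]
Set $\cG=\{y\in\Y^\circ:\cR(y)\neq\emptyset\}$. If $R\in\cR(y)$, then every positive definite $R'\leq R$ is in $\cR(y)$. For fixed $R$, the set $\{y:R\in\cR(y)\}$ is a countable union of closed sets. Using matrices with rational entries, we see that $\cG$ is a Borel set.

Let $y\in\cG$ and $p\in\partial\varphi(y)$. For small $w$ we have $0\leq\varphi(y+w)-\varphi(y)-\langle p,w\rangle\leq C|w|^2$. So $\varphi$ is differentiable at $y$. Applying the subgradient inequality between $y+w$ and $y+w+|w|e$, with $|e|=1$, we also get
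\begin{equation}\label{eq:good}
|p'-\nabla\varphi(y)|\leq4C|w|\qquad\text{for all }p'\in\partial\varphi(y+w)\text{ and small }w.
\end{equation}

Let $\cA\subset\Y^\circ$ be a Borel set of full Lebesgue measure in $\Y$ on which $\varphi$ is twice differentiable. It exists by Alexandrov's theorem and homogeneity. At $y\in\cA$, the Hessian $A=D^2\varphi(y)$ is positive semidefinite, $Ay=0$, and
\begin{equation}\label{eq:mignot}
\sup_{p'\in\partial\varphi(y+w)}|p'-\nabla\varphi(y)-Aw|=o(|w|),
\end{equation}
see \cite[Theorem 14.25]{Vil09}. The second order expansion of $\varphi$ shows that
\begin{equation}\label{eq:alex}
R^{-1}\geq A\ \text{ for all }R\in\cR(y),\qquad(A+\ep I)^{-1}\in\cR(y)\ \text{ for all }\ep>0.
\end{equation}
In particular $\cA\subset\cG$.

For a vector $p$ such that $\langle p,\cdot\,\rangle\leq\varphi$ on $\Z$, consider the convex set
\[
\Lambda_p=\{y\in\Y^\circ:\varphi(y)=\langle p,y\rangle\}.
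\]
By homogeneity, $y\in\Lambda_p$ if and only if $p\in\partial\varphi(y)$. The following lemma is a form of the observation of \cite{ALL97} recalled in the Introduction.

\begin{lem}\label{lem:ALL}
The set $\{(y,R):y\in\Lambda_p,\ R\in\cR(y)\}$ is convex. In particular, $\Lambda_p\cap\cG$ is convex.
\end{lem}
\proof
Let $(y_0,R_0)$ and $(y_1,R_1)$ belong to this set, and let $(y,R)=(1-t)(y_0,R_0)+t(y_1,R_1)$ with $t\in(0,1)$. Given a small $w$, put $\zeta=R^{-1}w$. By convexity,
\[
\varphi(y\pm w)\leq(1-t)\varphi(y_0\pm R_0\zeta)+t\varphi(y_1\pm R_1\zeta).
\]
Since $\varphi$ is linear on $\Lambda_p$, we have $\varphi(y)=(1-t)\varphi(y_0)+t\varphi(y_1)$. Therefore
\[
\varphi(y+w)+\varphi(y-w)-2\varphi(y)\leq(1-t)\langle R_0\zeta,\zeta\rangle+t\langle R_1\zeta,\zeta\rangle=\langle R^{-1}w,w\rangle.
\]
\endproof

\subsection{Absolute continuity and the Jacobian formula}
We will use the following standard fact. In finite dimension, the barycenter of a probability measure carried by a convex set belongs to this set, whether or not the set is closed. Applying this to epigraphs, Jensen's inequality holds for every finite convex function on such a set.

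Set $\cD=\{y\in\cG:\nabla\varphi(y)\in\cP\}$.

\begin{lem}\label{lem:flat}
For $\mu$ almost all $x$ with $N(x)>0$, the vector $p(x)=-\nabla_zF(x,S(x))$ belongs to $\cP$, the measure $q^x$ is carried by $\Lambda_{p(x)}\cap\cG$, and $T(x)\in\Lambda_{p(x)}\cap\cG$. In particular, $\nu$ and $\bar\nu$ are carried by $\cD$.
\end{lem}
\proof
Since $\nu(\cA)=1$, almost every $q^x$ is carried by $\cA\subset\Y^\circ$. Hence $T(x)\in\Y^\circ$. The first condition in \eqref{eq:equil} then gives $p(x)\in\partial\varphi(S(x))=\partial\varphi(T(x))$, and $p(x)\in\cP$ by (T).

The function $\varphi-\langle p(x),\cdot\,\rangle$ is nonnegative. By the second condition in \eqref{eq:equil}, its integral against $q^x$ is zero. So $q^x$ is carried by $\Lambda_{p(x)}\cap\cG$. This set is convex by Lemma \ref{lem:ALL}, so it contains $T(x)$. Finally, $\nabla\varphi=p(x)$ on this set, which is therefore contained in $\cD$.
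\endproof

\begin{thm}\label{thm:jacobian}
The measure $\bar\nu$ is absolutely continuous. Its density $g$ vanishes outside $\cD$ and, for almost all $y\in\cD$,
\begin{equation}\label{eq:g}
g(y)=\int\rho(y,p,\omega)\det\big(I+W(y,p,\omega)D^2\varphi(y)\big)\,\lambda(d\omega),\qquad p=\nabla\varphi(y).
\end{equation}
\end{thm}
\proof
We adapt the change of variables argument of \cite{McC97}. Write $\bar\nu=\int\bar\nu_\omega\,\lambda(d\omega)$, where $\bar\nu_\omega$ is the image of $N(\alpha,\omega)m(\alpha,\omega)\,d\alpha$ under $T(\,\cdot\,,\omega)$. It suffices to treat a fixed $\omega$ for which $\bar\nu_\omega$ is finite and for which \eqref{eq:equil} and Lemma \ref{lem:flat} hold for almost all $\alpha$. We drop $\omega$ from the notation. For almost all $\alpha$ with $N(\alpha)>0$, Assumption (T) gives
\begin{equation}\label{eq:inverse}
\alpha=\xi(T(\alpha),p(\alpha)),\qquad N(\alpha)=n(T(\alpha),p(\alpha)),\qquad p(\alpha)\in\partial\varphi(T(\alpha)).
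\end{equation}

Let $y_0\in\cD$, $p_0=\nabla\varphi(y_0)$ and $\alpha_0=\xi(y_0,p_0)$. Suppose that $T(\alpha)\in B(y_0,r)$ with $r$ small. By \eqref{eq:good} and \eqref{eq:inverse}, $|\alpha-\alpha_0|\leq Cr$ and $N(\alpha)m(\alpha)\leq C$. Thus $\bar\nu_\omega(B(y_0,r))=O(r^{d-1})$ at every point of $\cD$. Since $\cD$ carries $\bar\nu_\omega$, this measure is absolutely continuous \cite[Theorem 2.12]{Mat95}.

Now assume also that $y_0\in\cA$. Let $J$ be the map of Lemma \ref{lem:det} for $A=D^2\varphi(y_0)$. By Lemma \ref{lem:local}, we may take $T$ and $N$ continuous near $\alpha_0$, with $T(\alpha_0)=y_0$ and $N(\alpha_0)=n(y_0,p_0)$. Then \eqref{eq:inverse} holds everywhere near $\alpha_0$. Together with \eqref{eq:mignot}, it gives
\[
\alpha-\alpha_0=J(T(\alpha)-y_0)+o(|T(\alpha)-y_0|).
\]
As $J$ is invertible, $T(\alpha)-y_0=J^{-1}(\alpha-\alpha_0)+o(|\alpha-\alpha_0|)$.

We saw above that only points $\alpha$ close to $\alpha_0$ are sent into $B(y_0,r)$. So, up to a null set, the preimage of $B(y_0,r)$ lies between the two ellipsoids $\alpha_0+(1\pm o(1))J(B(y_0,r)-y_0)$. Consequently, as $r\to0$,
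\[
\frac{\bar\nu_\omega(B(y_0,r))}{|B(y_0,r)|}\longrightarrow n(y_0,p_0)\,m(\alpha_0)\,|\det J|=\rho\,\det(I+WA).
\]
Lebesgue's differentiation theorem identifies the density of $\bar\nu_\omega$. Integrating over $\omega$ gives \eqref{eq:g}.
\endproof

\subsection{A comparison inequality}

\begin{prop}\label{prop:comparison}
Let $\Psi(y,p,R)\geq0$ be a continuous function of $y\in\Y^\circ$, $p\in\cP$ and $R$ positive definite. Assume that it is convex in $(y,R)$ and nonincreasing in $R$. For $y\in\cD\cap\cA$, set
\[
\psi(y)=\lim_{\ep\to0^+}\Psi\big(y,\nabla\varphi(y),(D^2\varphi(y)+\ep I)^{-1}\big).
\]
Then, for every Borel set $K\subset\cP$ and with $\cD_K=\{y\in\cD:\nabla\varphi(y)\in K\}$,
\begin{equation}\label{eq:comparison}
\int_{\cD_K}\psi\,g\,dy\leq\int_{\cD_K}\psi\,v\,dy.
\end{equation}
\end{prop}
\proof
For every $y\in\cD$, define
\[
\tilde\psi(y)=\inf_{R\in\cR(y)}\Psi(y,\nabla\varphi(y),R).
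\]
The infimum can be restricted to matrices with rational entries, so $\tilde\psi$ is a finite Borel function. By \eqref{eq:alex}, $\tilde\psi=\psi$ on $\cD\cap\cA$.

Let $p\in\cP$. On $\Lambda_p\cap\cG$ we have $\nabla\varphi=p$, so Lemma \ref{lem:ALL} shows that $\tilde\psi$ is convex on this set. By Lemma \ref{lem:flat} and Jensen's inequality,
\[
N(x)\,\tilde\psi(T(x))\leq\int\tilde\psi\,dq^x
\]
for almost all $x$ with $N(x)>0$. Multiply by $\mathbf{1}_K(p(x))$ and integrate against $\mu$. Since $\nabla\varphi=p(x)$ both at $T(x)$ and $q^x$ almost everywhere, we obtain $\int_{\cD_K}\tilde\psi\,d\bar\nu\leq\int_{\cD_K}\tilde\psi\,d\nu$. Both measures are absolutely continuous, which gives \eqref{eq:comparison}.
\endproof

\section{Regularity of the wage}\label{sec:3}
Let $\Yr=\{y\in\Y^\circ:\partial\varphi(y)\subset\cP\}$. This set is open, by upper semicontinuity of $\partial\varphi$. It contains $\cD$, so $\nu(\Yr)=1$. If $\cP=\R^d$, then $\Yr=\Y^\circ$. For $p\in\cP$, set
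\[
\gamma(p)=\min_{y\in\Y,\ \omega\in\Omega}\rho(y,p,\omega)\,\lambda_{\min}(W(y,p,\omega)),
\]
where $\lambda_{\min}$ denotes the smallest eigenvalue. The function $\gamma$ is positive and continuous.

\begin{thm}\label{thm:reg}
Assume (S), (T) and $v\leq M$. Then $\varphi$ is locally $C^{1,1}$ on $\Yr$ and, in operator norm,
\begin{equation}\label{eq:C11}
\|D^2\varphi(y)\|\leq\frac{M}{\gamma(\nabla\varphi(y))}\qquad\text{for almost all }y\in\Yr.
\end{equation}
\end{thm}

A bound on the pointwise Hessian does not exclude kinks. The next lemma takes care of them.

\begin{lem}\label{lem:C11}
If $g$ is locally bounded on $\Yr$, then $\varphi$ is locally $C^{1,1}$ on $\Yr$.
\end{lem}
\proof
Let $B(y_0,2r_0)\subset\Yr$. Apply Lemma \ref{lem:local} to the graph of $\partial\varphi$ over this ball, which is compact. For $y\in B(y_0,r_0)$ and $0<r<\min(\ep,r_0/(1+L))$, set
\[
E_\omega=\{\xi(y',p',\omega):y'\in B(y,r),\ p'\in\partial\varphi(y')\}.
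\]
The map $\partial\varphi$ is upper semicontinuous with nonempty compact convex values. Its graph over $B(y,r)$ is thus connected, and so is $E_\omega$. It follows that the $r$-neighborhood of $E_\omega$ has volume at least $c_d\,r^{d-2}\operatorname{diam}E_\omega$.

By Lemma \ref{lem:local}, almost everywhere on this neighborhood we have $Nm\geq1/L$ and $T\in B(y,(1+L)r)$. Therefore
\[
\frac{c_d}{L}\,r^{d-2}\int\operatorname{diam}E_\omega\,\lambda(d\omega)\leq\bar\nu\big(B(y,(1+L)r)\big)\leq Cr^{d-1}.
\]
So there is an $\omega$ with $\operatorname{diam}E_\omega\leq C'r$, where $C'$ does not depend on $y$ or $r$.

At the point $\alpha=\xi(y',p',\omega)$ we have $-\nabla_zF(\alpha,\omega,z(\alpha))=p'$. If $C'r<\ep$, Item $(ii)$ of Lemma \ref{lem:local} shows that any two subgradients of $\varphi$ at points of $B(y,r)$ are within $LC'r$ of each other. Hence $\partial\varphi$ is single-valued and Lipschitz on $B(y_0,r_0)$.
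\endproof

\proof[Proof of Theorem \ref{thm:reg}]
For a positive semidefinite matrix $A$,
\[
\det(I+WA)\geq\operatorname{Tr}(WA)\geq\lambda_{\min}(W)\,\|A\|.
\]
By \eqref{eq:g}, we get
\begin{equation}\label{eq:lower}
g\geq\gamma(\nabla\varphi)\,\|D^2\varphi\|\qquad\text{almost everywhere on }\cD.
\end{equation}
Apply Proposition \ref{prop:comparison} with $K$ compact and
\[
\Psi(y,p,R)=\Big[\|R^{-1}\|-\frac{M}{\gamma(p)}\Big]_+,
\]
which is convex and nonincreasing in $R$. Here $\psi=[\|D^2\varphi\|-M/\gamma(\nabla\varphi)]_+$. By \eqref{eq:lower}, the right hand side of \eqref{eq:comparison} is at most $M/\min_K\gamma$, so it is finite. Thus
\[
\int_{\cD_K}\psi\,(g-v)\,dy\leq0.
\]
Where $\psi>0$, however, \eqref{eq:lower} gives $g>M\geq v$. So $\psi=0$ almost everywhere on $\cD_K$, and hence on $\cD$.

Almost every point of $\Yr$ belongs to $\cD$, so this proves \eqref{eq:C11}. By \eqref{eq:g}, $g$ is then locally bounded on $\Yr$, and Lemma \ref{lem:C11} completes the proof.
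\endproof

\section{A maximum principle and the absence of bunching}\label{sec:4}

\subsection{General technologies}
We say that a continuous function $f:\Y^\circ\to(0,\infty)$ satisfies Assumption \textbf{(K)} if there is a continuous map $\Sigma$ from $\Y^\circ\times\cP\times\Omega$ to the positive definite matrices such that, for all $p\in\cP$ and $\omega\in\Omega$:
\begin{itemize}
\item[(K1)] $\Sigma(y,p,\omega)-W(y,p,\omega)$ is a real multiple of $yy^\top$, for every $y$;
\item[(K2)] $y\mapsto\Sigma(y,p,\omega)$ is concave for the order of symmetric matrices;
\item[(K3)] $y\mapsto\rho(y,p,\omega)\det\Sigma(y,p,\omega)/f(y)$ is log-convex.
\end{itemize}
This assumption does not involve the equilibrium. It is preserved when $f$ is multiplied by a positive log-concave function.

\begin{thm}\label{thm:main}
Assume (S) and (T), and let $f$ satisfy (K).
\begin{enumerate}
\item If $v\leq f$, then $g\leq f$ almost everywhere. In particular,
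\[
\int|g-v|\,dy\leq2\int_{\Y^\circ}(f-v)\,dy.
\]
\item If $v=f$, then sorting is pure:
\[
q^x=N(x)\,\delta_{T(x)}\qquad\text{for $\mu$ almost all }x.
\]
Moreover, $q$ is the only kernel, up to $\mu$-null sets, that forms an equilibrium with $\varphi$. The wage $\varphi$ is locally $C^{1,1}$ on $\Yr$ and solves
\[
\int\rho(y,\nabla\varphi,\omega)\det\big(I+W(y,\nabla\varphi,\omega)D^2\varphi\big)\,\lambda(d\omega)=f(y)
\]
almost everywhere on $\Y$.
\end{enumerate}
\end{thm}
\proof
Consider the function
\begin{align*}
\Theta(y,p,R)&=\frac1{f(y)}\int\rho\,\det(I+\Sigma R^{-1})\,\lambda(d\omega)\\
&=\int\frac{\rho\det\Sigma}{f}\cdot\frac{1}{\det\big((\Sigma^{-1}+R^{-1})^{-1}\big)}\,\lambda(d\omega).
\end{align*}
The parallel sum $(\Sigma,R)\mapsto(\Sigma^{-1}+R^{-1})^{-1}$ is jointly concave and nondecreasing on positive definite matrices \cite{AD69}. The function $\log\det$ is concave and nondecreasing too. By (K2) and (K3), the last integrand is therefore log-convex in $(y,R)$. Hence $\Theta$ is convex in $(y,R)$. It is also continuous and nonincreasing in $R$.

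Apply Proposition \ref{prop:comparison} to $\Psi=[\Theta-1]_+$ and $K=\cP$. At $y\in\cA$ we have $y^\top D^2\varphi(y)=0$, so (K1) gives $\Sigma D^2\varphi=WD^2\varphi$. Comparing with \eqref{eq:g}, we find
\[
\psi=\Big[\frac gf-1\Big]_+\qquad\text{almost everywhere on }\cD.
\]
Since $v\leq f$, we have $\int_\cD\psi v\,dy\leq\int g\,dy=1$. So \eqref{eq:comparison} yields
\[
\int_\cD\Big[\frac gf-1\Big]_+(g-v)\,dy\leq0.
\]
The integrand is positive where $g>f$ and zero elsewhere. Thus $g\leq f$ almost everywhere on $\cD$, while $g=0$ outside $\cD$. Finally, $\int|g-v|=2\int[g-v]_+\leq2\int(f-v)$. This proves (1).

If $v=f$, then $\bar\nu=\nu$ by (1), and sorting is pure by \eqref{eq:pure}. The same argument applies to any kernel that forms an equilibrium with $\varphi$. By (S), the function $\varphi+F(x,\cdot\,)$ has at most one minimizer for almost all $x$. So all these kernels have the same $S$, hence the same $N=\ell(S)$ and the same $T$, and they coincide.

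Since $g=f$ is continuous, Lemma \ref{lem:C11} gives the regularity of $\varphi$. Since $f>0$ and $\nu(\cD)=1$, almost every point of $\Y$ lies in $\cD$, and the equation is \eqref{eq:g}.
\endproof

\subsection{The particular case of CES technologies}
Let $\Delta=H\cap(0,\infty)^d$ be the open simplex. We take $O=\Delta$, identified with an open subset of $\R^{d-1}$. Let $\Omega$ be any compact set of parameters $\omega=(\theta,\sigma,\eta,a)$ with
\[
\theta>0,\qquad0<\eta\leq\sigma<1,\qquad a\in(0,\infty)^d,
\]
and let $\lambda$ be any probability measure on $\Omega$. Given $\omega$, the weights $\alpha$ follow the Dirichlet law: $m(\alpha,\omega)$ is proportional to $\prod_i\alpha_i^{a_i-1}$. The cost is
\[
F(\alpha,\omega,z)=-\frac\theta\eta\Big(\sum_{i=1}^d\alpha_iz_i^\sigma\Big)^{\eta/\sigma}.
\]
Firms thus differ in their productivity, their elasticity of substitution and their returns to scale, as well as in their weights. The condition $\eta\leq\sigma$ means that more of one skill never raises the marginal product of another. Set
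\[
\kappa_i=\max_{\omega\in\Omega}\,(1-\sigma)a_i,\qquad1\leq i\leq d.
\]

\begin{thm}\label{thm:CES}
Let $\Y\subset\Delta$ be compact and convex, with nonempty interior in $H$. Let $\nu$ be a probability measure on $\Y$ with density
\[
f(y)=e^{-V(y)}\prod_{i=1}^dy_i^{\kappa_i},\qquad\text{where $V:\Y^\circ\to\R$ is convex}.
\]
Then the transport problem \eqref{eq:TP} has a unique solution, and this solution is of the form $q^x=N(x)\delta_{T(x)}$. Dual optimizers exist, and each of them is locally $C^{1,1}$ on an open subset of $\Y$ of full measure.
\end{thm}

For instance, the theorem applies to the normalized restriction to $\Y$ of a Dirichlet law of parameter $b$, whenever $b_i\geq1+\kappa_i$ for all $i$.

\proof
Take $\mathcal{U}=\cP=(0,\infty)^d$. With $p=-\nabla_zF$, a direct computation gives
\begin{equation}\label{eq:hess}
D_z^2F=(1-\sigma)\operatorname{diag}\Big(\frac{p_i}{z_i}\Big)+(\sigma-\eta)\frac{pp^\top}{\langle p,z\rangle},
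\end{equation}
so (S) holds. The function $F$ is continuous and nonpositive on $\X\times\Z$, and it is the supremum of its tangent planes at the rational points of $\mathcal{U}$. Since $\Y$ is a compact subset of $\Delta$, the two growth conditions recalled in Section \ref{sec:1} also hold. So the primal and dual problems are attained, and any pair of solutions is an equilibrium.

For $y\in\Delta$ and $p\in\cP$, put $Q=\sum_ip_iy_i^{1-\sigma}$. Equation \eqref{eq:foc} has the unique solution
\[
\xi_i=\frac{p_iy_i^{1-\sigma}}{Q},\qquad n^{1-\eta}=\theta\,\langle p,y\rangle^{\frac\eta\sigma-1}\,Q^{-\frac\eta\sigma}.
\]
It depends smoothly on $p$, which proves (T).

Since $\operatorname{diag}(z_i/p_i)\,p=z$, the inverse of the matrix \eqref{eq:hess} differs from $(1-\sigma)^{-1}\operatorname{diag}(z_i/p_i)$ by a multiple of $zz^\top$. Hence (K1) holds with
\[
\Sigma=\frac1{1-\sigma}\operatorname{diag}\Big(\frac{y_i}{p_i}\Big).
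\]
This matrix is linear in $y$, so (K2) holds.

In the coordinates $\log(y_i/y_d)$, $i<d$, the map $y\mapsto\xi$ is a dilation of ratio $1-\sigma$ followed by a translation. In these coordinates the Lebesgue measure on $\Delta$ has a density proportional to $\prod_iy_i$. So $|\det D_y\xi|$ is a constant multiple of $\prod_i\xi_i/y_i$. It follows that $\rho\det\Sigma$ equals $n\prod_i\xi_i^{a_i}$, up to a factor depending only on $(p,\omega)$. Therefore
\[
\frac{\rho\det\Sigma}{f}=C(p,\omega)\,\langle p,y\rangle^{-\frac{\sigma-\eta}{\sigma(1-\eta)}}\;Q^{-\frac{\eta}{\sigma(1-\eta)}-\sum_ia_i}\;e^{V(y)}\prod_{i=1}^dy_i^{(1-\sigma)a_i-\kappa_i}.
\]
The functions $\langle p,y\rangle$, $Q$ and $y_i$ are positive and concave in $y$, and all their exponents are nonpositive. Since $V$ is convex, every factor is log-convex. This proves (K3), and the result follows from Item (2) of Theorem \ref{thm:main}.
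\endproof

\appendix
\section{Proof of Lemma \ref{lem:local}}
As $(y,p,\omega)$ ranges over $\Gamma\times\Omega$, the point $\alpha_0$ stays in a compact subset of $O$. The point $z_0=n(y,p,\omega)y$ stays in a compact subset of the interior of $\Z$. So there are constants $\delta,c,C>0$, independent of $(y,p,\omega)$, with the following property. The points $(\alpha,z)$ with $|\alpha-\alpha_0|\leq\delta$ and $|z-z_0|\leq\delta$ stay in a fixed compact subset of $O\times\operatorname{int}\Z$, and at these points
\[
D_z^2F\geq cI,\qquad\|D^2_{z\alpha}F\|\leq C.
\]
We drop $\omega$ from the notation. By homogeneity $p\in\partial\varphi(z_0)$, and by definition $p+\nabla_zF(\alpha_0,z_0)=0$. For $|\alpha-\alpha_0|\leq\delta$ and $|z-z_0|\leq\delta$, we thus have
\[
\varphi(z)+F(\alpha,z)-\varphi(z_0)-F(\alpha,z_0)\geq\frac c2|z-z_0|^2-C|\alpha-\alpha_0|\,|z-z_0|.
\]
Choose $\ep<\min(\delta,c\delta/(2C))$. If $|\alpha-\alpha_0|\leq\ep$, the right hand side is positive when $|z-z_0|=\delta$. By convexity, the minimizers of $\varphi+F(\alpha,\cdot\,)$ on $\Z$ exist and lie in the open ball $|z-z_0|<\delta$. The function is strictly convex there, so the minimizer $z(\alpha)$ is unique. The same inequality with $\alpha=\alpha_0$ gives Item $(i)$.

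Let $z=z(\alpha)$ and $z'=z(\alpha')$. Since $-\nabla_zF(\alpha,z)\in\partial\varphi(z)$, and likewise for $z'$, the monotonicity of $\partial\varphi$ gives
\[
0\geq\langle\nabla_zF(\alpha,z)-\nabla_zF(\alpha',z'),z-z'\rangle\geq c|z-z'|^2-C|\alpha-\alpha'|\,|z-z'|.
\]
Hence $z(\cdot)$ is $C/c$-Lipschitz. On the compact set considered above, $\ell(z)$ and $m$ are bounded from below and the second derivatives of $F$ are bounded. Items $(ii)$ and $(iii)$ follow. \qed

\end{document}
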